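\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Menger's Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newenvironment{pf}{\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof of a square-root bound on maximum subdivision transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected multigraph with $m$ edges, and let $G$ be an $n$-vertex graph in which any two maximum $M$-subdivisions share a vertex. Kierstead and Ren proved that if $m^3<n$ then some set of at most $\max\{5n^{2/3},2m^2n^{1/3}\}$ vertices meets all these subdivisions. We give a short proof, quoting only Menger's Theorem, that $4\sqrt n+m$ vertices always suffice. When $m^2\le n$ this is at most $5\sqrt n$, and an example shows that, over this range, only the constant can be improved.
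\end{abstract}

\section{Introduction}

Write $|G|$ and $\|G\|$ for the numbers of vertices and edges of a graph $G$. A \emph{transversal} of a family of subgraphs of $G$ is a set of vertices that meets each member, that is, contains one of its vertices. The Gallai number $\Gal(G)$ is the least size of a transversal of the longest paths of $G$. Gallai \cite{Gal} asked whether one vertex is enough whenever $G$ is connected. It is not: there are connected examples with $\Gal(G)=2$, due to Walther \cite{Wal}, and with $\Gal(G)=3$, due to Gr\"unbaum \cite{Gru}. For connected graphs on $n$ vertices, Rautenbach and Sereni \cite{RS} gave an upper bound of about $n/4$. This was lowered to $8n^{3/4}$ by Long, Milans and Munaro \cite{LMM}, to $5n^{2/3}$ by Kierstead and Ren \cite{KR}, and to $\sqrt{8n}$ by Norin, Steiner, Thomass\'e and Wollan \cite{NSTW}. In terms of the length $\ell$ of a longest path, Buci\'c, Christoph, Pokrovskiy and Steiner \cite{BCPS} recently proved $\Gal(G)\le\ell^{1/2+o(1)}$.

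The papers \cite{LMM,KR} treat a wider problem. For a connected multigraph $M$, an \emph{$M$-subdivision} in $G$ is a subgraph isomorphic to a subdivision of $M$. Let $\mathcal L(M,G)$ consist of the \emph{maximum} $M$-subdivisions, those with the most edges, and let $\tau(M,G)$ be the least size of a transversal of $\mathcal L(M,G)$. Longest paths arise when $M=K_2$, and longest cycles when $M$ is a single loop. A family is \emph{pairwise intersecting} if it has no two vertex-disjoint members. The longest paths of a connected graph form such a family.

The main result of Kierstead and Ren is the following.

\begin{theorem}[\cite{KR}]\label{KRthm}
If $M$ is a connected multigraph, $G$ is a graph with $|G|>\|M\|^3$, and $\mathcal L(M,G)$ is pairwise intersecting, then
\[\tau(M,G)\le\max\{5|G|^{2/3},\,2\|M\|^2|G|^{1/3}\}.\]
\end{theorem}

Our purpose is to give a simpler proof. It yields a stronger statement.

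\begin{theorem}\label{Main}
If $M$ is a connected multigraph, $G$ is a graph, and $\mathcal L(M,G)$ is pairwise intersecting, then $\tau(M,G)\le4\sqrt{|G|}+\|M\|$. In particular, $\tau(M,G)\le5\sqrt{|G|}$ when $|G|\ge\|M\|^2$.
\end{theorem}

Theorem~\ref{KRthm} follows, since $\|M\|^3\ge\|M\|^2$ and $5\sqrt{|G|}\le5|G|^{2/3}$. The next proposition, proved in Section~3, shows that the bound $5\sqrt{|G|}$ has the right order when $M$ is allowed to vary.

\begin{proposition}\label{Low}
Let $M$ consist of one vertex and at least three loops. There is a graph $G$ with $|G|\ge\|M\|^2$ such that $\mathcal L(M,G)$ is pairwise intersecting and $\tau(M,G)>\sqrt{|G|/6}$.
\end{proposition}

The closest earlier proofs are those of \cite{KR} and, for paths and cycles, \cite{NSTW}. Both find a cycle that is a transversal and then study a shortest one. Kierstead and Ren first remove a maximal ``pretransversal'' to gain connectivity, and then use separate arguments to lengthen and to shorten cycles. Norin et al.\ distinguish whether or not the cycle has a shortcut. When it has none, they use an estimate for sums of distances along a cycle and a decomposition theorem from the graph minors series \cite{GM9}.

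None of these steps is needed here. We choose a path $P$ such that exactly $k$ vertices are needed to meet the maximum subdivisions that meet $P$, and we close it into a cycle by a shortest path $R$. For a suitable $k$, the rerouting argument common to \cite{LMM,KR,NSTW} forces every other maximum subdivision to meet $R$. Sorting the vertices by their distance from an end of $R$ then disposes of these. Borrowed ideas are credited where they occur, and are proved in full.

\begin{notation}
Graphs are finite and simple, while $M$ may have loops and parallel edges. Distance in a graph $H$ is denoted by $d_H$. Where a vertex set is expected, a subgraph stands for its vertex set. For $A,B\subseteq V(G)$, an \emph{$A,B$-path} is a path whose only vertex in $A$ is its first and whose only vertex in $B$ is its last. An \emph{$A,B$-separator} is a transversal of the $A,B$-paths. In an $M$-subdivision $Q$, the \emph{branch vertices} are those representing vertices of $M$, and $Q_e$ is the path representing an edge $e$ of $M$ (a cycle, if $e$ is a loop).
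\end{notation}

The one result we assume is applied once.

\begin{MT}[\cite{Men}]
Let $A,B\subseteq V(G)$. If every $A,B$-separator has at least $k$ vertices, then $G$ contains $k$ vertex-disjoint $A,B$-paths.
\end{MT}

\section{Transversals of $\mathcal L(M,G)$ from two paths}

This section contains the proof of Theorem~\ref{Main}. It uses two short lemmas that have nothing to do with subdivisions. In both, $\mathcal F$ is a pairwise intersecting family of connected subgraphs of a graph $H$. The first is a standard fact about brambles; see \cite{BBR,RW}. The second uses the device, familiar from Baker \cite{Bak}, of deleting every $s$-th distance layer.

\begin{lemma}\label{path}
If $\mathcal F\ne\emptyset$ then some path in $H$ is a transversal of $\mathcal F$.
\end{lemma}

\begin{proof}
Take a longest path $P$ having an end $y$ such that $V(P)\cap V(Q)=\{y\}$ for some $Q\in\mathcal F$. (A single vertex of a member is such a path.) Suppose that $Q'\in\mathcal F$ misses $P$. Since $Q$ is connected and meets $Q'$, it contains a $\{y\},Q'$-path $T$. Then $P\cup T$ is a longer path, and $Q'$ meets it exactly in its new end, a contradiction.
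\end{proof}

\begin{lemma}\label{geo}
If a shortest path $R$ between two vertices $u,v$ of $H$ is a transversal of $\mathcal F$, then $\mathcal F$ has a transversal of size at most $2\sqrt{|H|}$.
\end{lemma}

\begin{proof}
All members of $\mathcal F$ lie in the component containing $R$, so assume that $H$ is connected. Set $s:=\lceil\sqrt{|H|}\,\rceil$, and color each vertex $x$ with $d_H(u,x)$ modulo $s$. One of the $s$ color classes, say $S$, has size at most $\sqrt{|H|}$.

Let $U$ be the union of the members of $\mathcal F$ that miss $S$. Each of these meets $R$, so $S\cup V(R\cap U)$ is a transversal. As $U$ is connected or empty, the distances $d_H(u,x)$ with $x\in V(U)$ form an interval of integers. This interval omits a residue modulo $s$, so it has at most $s-1$ elements. The vertices of $R$ have distinct distances from $u$, and hence $|R\cap U|\le s-1<\sqrt{|H|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
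Set $n:=|G|$, $m:=\|M\|$, $\mathcal L:=\mathcal L(M,G)$ and
\[k:=\lfloor2\sqrt n\rfloor+m.\]
The case $n\le1$ is trivial, so let $n\ge2$. Then $m\ge1$, since distinct copies of $K_1$ are disjoint. Thus $k\ge3$. We may also assume $\tau(M,G)\ge k$.

For $X\subseteq G$, let $f(X)$ be the least size of a transversal of $\{Q\in\mathcal L: Q\text{ meets }X\}$. This transversal may use vertices outside $X$. Clearly $f$ is monotone, $f(X)\le|X|$, and
\begin{equation}\label{step}
f(X)\le f(X-x)+1\quad\text{for all }x\in V(X).
\end{equation}

We need two claims. The first is the rerouting argument of \cite{LMM}, with the count used in \cite[Claim~3(ii)]{KR} and \cite[Lemma~4]{NSTW}. In the second, the path is selected as in \cite{RW}, and its ends are joined as in \cite[Claim~2]{KR}.

\begin{clm}\label{cycle}
Every cycle $C\subseteq G$ with $f(C)\ge k$ is a transversal of $\mathcal L$.
\end{clm}

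\begin{pf}
Suppose that $Q\in\mathcal L$ misses $C$. A member of $\mathcal L$ that meets $C$ is connected and also meets $Q$, so it meets every $C,Q$-separator. Hence every such separator has at least $f(C)\ge k$ vertices. Menger's Theorem gives $k$ disjoint $C,Q$-paths. In particular, $|C|\ge k$.

Assign each of their $k$ ends in $Q$ to one subdivided edge $Q_e$ containing it. List the ends assigned to $Q_e$ in order along $Q_e$, starting from a branch vertex, and call the subpath between two consecutive ones a \emph{gap}. There are $m$ lists, so there are at least $k-m$ gaps. Their interiors are disjoint and contain no branch vertices.

The two $C,Q$-paths at the ends of a gap, together with a longest arc of $C$ between them, form a detour with more than $k/2$ inner vertices, none of them in $Q$. Replacing the gap by this detour gives another $M$-subdivision. Since $Q$ is maximum, every gap has more than $k/2$ inner vertices. But $k-m\ge\sqrt n$ and $k/2\ge\sqrt n$, so $|Q|>(k-m)k/2\ge n$, which is impossible.
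\end{pf}

\begin{clm}\label{close}
There is a path $P=u\dots v$ in $G$ with $f(P)=k$ such that $u$ and $v$ lie in the same component of $H:=G-(V(P)\smallsetminus\{u,v\})$.
\end{clm}

\begin{pf}
By Lemma~\ref{path}, some path $P_0$ has $f(P_0)=\tau(M,G)\ge k$. Let $P=u\dots v$ be a minimal subpath with $f(P)\ge k$. Then $f(P-u)<k$ and $f(P-v)<k$, so $f(P)=k$ by \eqref{step}. As $f(P-u)<f(P)$, some $Q\in\mathcal L$ meets $P$ exactly in $u$. Likewise some $Q'\in\mathcal L$ meets $P$ exactly in $v$. Since $Q$ meets $Q'$, their union is a connected subgraph of $H$ containing $u$ and $v$.
\end{pf}

To finish, take $P$ and $H$ from Claim~\ref{close}, and let $R$ be a shortest path from $u$ to $v$ in $H$. As $|P|\ge k\ge3$, the union $P\cup R$ is a cycle, and by Claim~\ref{cycle} it is a transversal of $\mathcal L$. So the members of $\mathcal L$ that miss $P$ all lie in $H$ and meet $R$. By Lemma~\ref{geo}, they have a transversal of size at most $2\sqrt n$. The members that meet $P$ have one of size $f(P)=k$. Therefore $\tau(M,G)\le k+2\sqrt n\le4\sqrt n+m$.
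\end{proof}

\section{Families with no small transversal}

We now construct the example for Proposition~\ref{Low}, and then comment on the room left in Theorem~\ref{Main}.

\begin{proof}[Proof of Proposition~\ref{Low}]
Let $m:=\|M\|\ge3$. Take vertices $x_0,\dots,x_m$. For each pair $\{i,j\}$ of distinct indices, add three new vertices $y_{ij}=y_{ji}$, $z_{ij}$ and $z_{ji}$, and the two triangles $x_iy_{ij}z_{ij}$ and $x_jy_{ij}z_{ji}$. The resulting graph $G$ has $(m+1)(3m+2)/2$ vertices, so $m^2\le|G|<\frac32(m+1)^2$. The $m$ triangles at $x_i$ form an $M$-subdivision $Q^i$.

Let $Q$ be any $M$-subdivision in $G$. Its branch vertex has degree $2m\ge6$ in $Q$, and its other vertices have degree $2$. In $G$, the vertices $x_i$, $y_{ij}$ and $z_{ij}$ have degrees $2m$, $4$ and $2$. So the branch vertex is some $x_i$, and $Q$ uses every edge at $x_i$. For each $j\ne i$ it then contains $z_{ij}$, and with it the edge $z_{ij}y_{ij}$. Hence $Q=Q^i$.

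Thus $\mathcal L(M,G)=\{Q^0,\dots,Q^m\}$. Distinct members $Q^i,Q^j$ share the vertex $y_{ij}$, and no vertex lies in three members. So $\tau(M,G)\ge(m+1)/2>\sqrt{|G|/6}$.
\end{proof}

The constant $4$ in Theorem~\ref{Main} was chosen for convenience. With $k:=\lceil\sqrt{2n}\,\rceil+m$, the same proof gives $\tau(M,G)\le(2+\sqrt2)\sqrt n+m+1$. For paths and cycles this is still weaker, by a constant factor, than the bound $\sqrt{8n}$ of \cite{NSTW}. However, distance layers also remove the need for \cite{GM9} in the proof of that bound. It is used there when some transversal cycle $C$ satisfies $d_C=d_G$ on $V(C)$. Such a cycle has at most two vertices at each distance from a fixed $u\in V(C)$. So the proof of Lemma~\ref{geo}, with $s:=\lceil\sqrt{n/2}\,\rceil$, gives a transversal of size at most
\[\frac ns+2(s-1)=\sqrt{8n}+\frac2s\Bigl(s-\sqrt{n/2}\Bigr)^2-2<\sqrt{8n}.\]

In Proposition~\ref{Low}, the multigraph $M$ grows with $G$. The example therefore leaves open whether $\tau(M,G)$ is bounded by a function of $M$ alone whenever $\mathcal L(M,G)$ is pairwise intersecting. For $M=K_2$, this is the long-standing question of whether connected graphs have bounded Gallai number.

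\end{document}
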